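\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Is}{\mathcal{I}^\star}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ter}{\operatorname{ter}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ph}[1]{\phi^{\mathrm{#1}}}

\title{Optimal sufficient conditions for uniform bounds\\ in abstract polymer systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best convergence condition for abstract polymer systems that rests on a monotone bound of the pinned connected function by the densities. It improves the conditions of Fern\'andez and Procacci and of Temmel, and the clique local lemma. We then construct conditions of range $R$ which are also necessary up to a factor $1-O(R^{-2})$, uniformly over all polymer systems and fugacities. No conditions of range $R$ achieve a better order. This gives, with a rate, the convergence conjectured by Achlioptas and Zampetakis for their hierarchy of local lemmas. We also show that the Koteck\'y--Preiss condition is necessary up to the factor $e$, and prove a finite-size criterion whose constant is optimal for every radius and maximum degree.
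\end{abstract}

\noindent Keywords: cluster expansion, abstract polymer system, hardcore gas, Lov\'asz Local Lemma, finite-size criterion

\tableofcontents

\section{Introduction}

The fugacities at which the cluster expansion of an abstract polymer system converges are known exactly, by work of Shearer~\cite{Sh} and Scott \& Sokal~\cite{SS}. Their description involves every finite volume, whereas applications need a local test. Following Temmel~\cite{T}, we call such a test a sufficient condition for uniform boundedness, or SCUB.

The classic SCUBs are due to Koteck\'y \& Preiss~\cite{KP}, Dobrushin~\cite{D} and Fern\'andez \& Procacci~\cite{FP}, in order of increasing strength. Temmel~\cite{T} added the returning SCUB, which saves one neighbour of each polymer and is not comparable with the last of these.

Further conditions have come from both probability and statistical mechanics. Kolipaka, Szegedy \& Xu~\cite{KSX} exploit a cover by cliques. Jansen \& Kolesnikov~\cite{JK} characterise convergence by an infinite system of Kirkwood--Salsburg inequalities and deduce a SCUB involving second neighbours. Achlioptas \& Zampetakis sharpen Dobrushin's condition~\cite{AZ1} and construct a hierarchy of conditions indexed by sets of walks~\cite{AZ2}. The hierarchy gives very accurate numerical bounds on lattices, and they conjecture that these bounds converge to the true radius.

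This paper determines how far such improvements can go, in two senses. First, we find the pointwise best SCUB in a class containing the three classic ones (theorem~\ref{thm_opt}). A closed-form relaxation of it already contains the returning SCUB and the clique condition. Second, we leave this class and approach the whole domain of convergence by SCUBs of finite range, at the optimal rate and with no hypothesis on the system (theorem~\ref{thm_range}).

There are two key techniques. One is an extremal principle: under upper bounds on the densities in a set, the partition ratio of the set is largest when all polymers outside it are absent. The other is an average over the depth at which the tree of self-bounding walks is truncated. By~\cite{Sh,SS}, each new SCUB is also a version of the Lov\'asz Local Lemma.

The rest of this section fixes notation. Section~\ref{sec_scub} states and discusses the results. Section~\ref{sec_extremal} proves the extremal principle and section~\ref{sec_walks} sets up the walks. Section~\ref{sec_proof} derives the SCUBs.

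\subsection{Setup and notation}

Let $\cP$ be a countable set of polymers and $\approx$ a symmetric and reflexive incompatibility relation. The graph $(\cP,\approx)$ may be locally infinite. Put $\I(\ga):=\{\xi:\xi\approx\ga\}$, $\Is(\ga):=\I(\ga)\sm\{\ga\}$ and $\I(A):=\bigcup_{\ga\in A}\I(\ga)$. Let $B_R(\ga)$ be the ball of radius $R$ around $\ga$. For finite $\La\subseteq\cP$, written $\La\Subset\cP$, let
\[
 \Xi_\La(z):=\sum_{A\subseteq\La\text{ compatible}}z^A,\qquad
 z^A:=\prod_{\ga\in A}z_\ga,\qquad Z_\La(\rho):=\Xi_\La(-\rho).
\]
For $z\ge0$, the same sum defines $\Xi_\La(z)\le\infty$ on infinite sets. Products and comparisons of vectors are componentwise, and $0\cdot\infty=0$. We drop the braces around singletons. The \emph{admissible parameters} of $S\subseteq\cP$ are
\[
 \cR_S:=\{\rho\in[0,\infty[^S:\ Z_\La(\rho)>0\text{ for all }\La\Subset S\}.
\]

\subsection{Key quantities and identities}

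Let $\La\Subset\cP$ and $\rho\in\cR_\La$. For $S\subseteq\cP$, compatible $A\subseteq\La$ and $\ga\in\La$, put
\[
 F_\La(S):=\log\frac{Z_{\La\sm S}}{Z_\La},\qquad
 m_\La(A):=\rho^Ae^{F_\La(\I(A))},\qquad
 r^\ga_\La:=1-\frac{Z_\La}{Z_{\La\sm\ga}}.
\]
The \emph{pinned connected function} is $e^{F_\La(\I(\ga))}=-\partial_\ga\log Z_\La$, where $\partial_\ga:=\partial/\partial\rho_\ga$. We call $m^\ga_\La:=m_\La(\{\ga\})$ the \emph{density} of $\ga$, and write $m_\La$ or $m_\La(\rho)$ for the vector of densities. The fundamental identity $Z_\La=Z_{\La\sm\ga}-\rho_\ga Z_{\La\sm\I(\ga)}$ gives
\begin{gather}
 r^\ga_\La=\frac{m^\ga_\La}{1+m^\ga_\La}=\rho_\ga\, e^{F_{\La\sm\ga}(\Is(\ga))},\label{eq_r}\\
 e^{F_\La(\I(\ga))}=(1+m^\ga_\La)\,e^{F_{\La\sm\ga}(\Is(\ga))},\qquad
 m^\xi_{\La\sm\ga}=\frac{m^\xi_\La}{1+m^\ga_\La}\quad(\xi\in\Is(\ga)\cap\La).\label{eq_delete}
\end{gather}
Expand the multi-affine polynomial $Z_\La$ around $\rho$ and evaluate it with the coordinates in $S$ set to zero. This yields
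\begin{equation}\label{eq_taylor}
 e^{F_\La(S)}=\sum_{A\subseteq S\cap\La\text{ compatible}}m_\La(A).
\end{equation}

\subsection{Cluster expansion and monotonicity}

We use the following from~\cite[proposition 2.8 and theorem 2.10]{SS}. In the formal series
\[
 -\log Z_\La(\rho)=\sum_{0\ne n\in\mathbb{N}_0^\La}c_n\rho^n,
\]
the coefficients are non-negative. For $\rho\ge0$, the series converges iff $\rho\in\cR_\La$, and this holds iff $\Xi_\La$ has no zero with $|z|\le\rho$. The coefficients do not depend on $\La$, vanish unless $n$ has connected support, and equal $1$ on unit vectors.

Hence $\cR_\La$ is a relatively open, log-convex down-set. Moreover, $F_\La(S)$ is the part of the series in which the support of $n$ meets $S$. It is therefore non-negative, non-decreasing in $\La$ and $\rho$, and subadditive in $S$. By~\eqref{eq_taylor},
\begin{equation}\label{eq_sub}
 m_\La(A)\le\prod_{\ga\in A}m^\ga_\La\qquad\text{and}\qquad e^{F_\La(S)}\le\Xi_{S\cap\La}(m_\La).
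\end{equation}
On $\cR_\La$ we have $Z_{\La'}\ge Z_\La$ for $\La'\subseteq\La$. This gives the \emph{closure property}: a limit of points of $\cR_\La$ along which $Z_\La$ stays away from zero lies in $\cR_\La$.

\section{Sufficient conditions for uniform boundedness}\label{sec_scub}

We say that $\rho$ has \emph{uniform bounds} if $\rho\in\cR_\cP$ and $\sup_\La m^\ga_\La(\rho)<\infty$ for all $\ga$. Since $Z_\La/Z_{\La\sm\ga}=1/(1+m^\ga_\La)$, this is the notion used in~\cite{T}. It controls the reduced correlations and the free energy for all complex $|z|\le\rho$. By~\eqref{eq_r}, every vector strictly below an admissible one has uniform bounds.

A map $\phi:[0,\infty[^\cP\to[0,\infty]^\cP$ is a \emph{SCUB} if uniform bounds follow from
\begin{equation}\label{eq_shape}
 \exists\,\mu\in[0,\infty[^\cP:\qquad\rho\,\phi(\mu)\le\mu .
\end{equation}

\subsection{The known SCUBs}

The maps of Koteck\'y \& Preiss, Fern\'andez \& Procacci and Temmel are
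\begin{gather*}
 \ph{KP}_\ga(\mu):=\exp\sum_{\xi\in\I(\ga)}\mu_\xi,\qquad
 \ph{FP}_\ga(\mu):=\Xi_{\I(\ga)}(\mu),\\
 \ph{ret}_\ga(\mu):=(1+\mu_\ga)\sup_{\eps\in\Is(\ga)}\Xi_{\Is(\ga)\sm\eps}(\mu).
\end{gather*}
The last one needs a connected, infinite system and strict inequality in~\eqref{eq_shape}.

\begin{Rem}
The paper~\cite{T} also states a mixing SCUB, in which each polymer chooses freely between $\ph{FP}_\ga$ and $\ph{ret}_\ga$. In this generality the statement is false. On the half-line $0,1,2,\dots$, use $\ph{ret}$ at $0$ and $\ph{FP}$ elsewhere, with $\mu=(2,6,1,1,\dots)$. Then $\phi_0=3$ and $\phi_1=12$, so $\rho=(0.6,0.45,0,0,\dots)$ satisfies $\rho\,\phi(\mu)<\mu$. Yet $Z_{\{0,1\}}(\rho)<0$. We therefore compare with the returning SCUB.
\end{Rem}

Call $\phi$ a \emph{majorant} if
\[
 e^{F_\La(\I(\ga))}\le\phi_\ga(\mu)\quad\text{whenever }\ga\in\La\Subset\cP,\ \rho\in\cR_\La,\ m_\La(\rho)\le\mu\text{ and }m^\ga_\La(\rho)=\mu_\ga .
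\]
Thus every bound of the pinned connected function of $\ga$ in terms of the densities is a majorant, provided it is non-decreasing in the densities of the other polymers. It may depend on the entire graph. By~\eqref{eq_sub}, $\ph{FP}$ is a majorant, and hence so are Dobrushin's map and $\ph{KP}$.

A rule giving a map $\phi$ for every polymer system has \emph{range} $R$ if $\phi_\ga(\mu)$ depends only on the isomorphism type of the rooted, $\mu$-labelled graph induced on $B_R(\ga)$.

\begin{Que}\label{que_best}
Is there a best majorant, and does it contain the returning SCUB?
\end{Que}

\begin{Que}\label{que_range}
How much of $\cR_\cP$ can a SCUB of range $R$ capture?
\end{Que}

\subsection{The optimal SCUB}

For $S\subseteq\cP$ and $\nu\ge0$, let
\[
 \Theta_S(\nu):=\sup\{1/Z_T(p):\ T\Subset S,\ p\in\cR_T,\ m_T(p)\le\nu\}.
\]
For finite $S$, it suffices to take $T=S$. The \emph{optimal} and the \emph{rescaled} SCUB are
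\begin{align*}
 \ph{opt}_\ga(\mu)&:=(1+\mu_\ga)\,\Theta_{\Is(\ga)}\Bigl(\frac{\mu}{1+\mu_\ga}\Bigr),\\
 \ph{res}_\ga(\mu)&:=(1+\mu_\ga)\,\Xi_{\Is(\ga)}\Bigl(\frac{\mu}{1+\mu_\ga}\Bigr)
 =1+\sum_{\substack{\emptyset\ne A\subseteq\I(\ga)\\ \text{compatible}}}\frac{\mu^A}{(1+\mu_\ga)^{|A|-1}}.
\end{align*}
Both have range one. By~\eqref{eq_sub}, $\ph{opt}\le\ph{res}\le\ph{FP}$. For $\mu>0$ and finite $\ph{res}_\ga(\mu)$, the second inequality is strict at $\ga$ unless $\I(\ga)$ is a clique.

\begin{Thm}\label{thm_opt}
\begin{enumerate}
\item[(a)] If $\phi$ is a majorant and $\rho\,\phi(\mu)\le\mu$, then $\rho\in\cR_\cP$ and $m_\La(\rho)\le\mu$ for all $\La\Subset\cP$.
\item[(b)] The map $\ph{opt}$ is a majorant. In particular, $\ph{opt}$ and $\ph{res}$ are SCUBs.
\item[(c)] On every polymer system, every majorant $\phi$ satisfies $\phi\ge\ph{opt}$ pointwise.
\end{enumerate}
\end{Thm}

The next proposition completes the answer to question~\ref{que_best}.

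\begin{Prop}\label{prop_compare}
Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] \emph{\cite{T}} The system is connected and infinite, and $\rho\,\ph{ret}(\mu)\le\mu$.
\item[(ii)] \emph{\cite{AZ1}} There is $y\in[0,1[^\cP$ with $\rho_\ga\le y_\ga\prod_{\xi\in\Is(\ga)}\frac{1-y_\xi}{1-y_\ga y_\xi}$ for all $\ga$.
\item[(iii)] \emph{\cite{KSX}} The system is finite, the cliques $K_j$ cover its vertices and edges, and there are $x_{\ga,j}\ge0$ with $\sum_{\ga\in K_j}x_{\ga,j}<1$ and
\[
 \rho_\ga\le x_{\ga,j}\prod_{i\ne j:\ \ga\in K_i}\Bigl(1-\sum_{\xi\in K_i\sm\ga}x_{\xi,i}\Bigr)\qquad\text{whenever }\ga\in K_j.
\]
\end{enumerate}
Then, for each $\La\Subset\cP$, some $\mu'$ satisfies $\rho\,\ph{res}(\mu')\le\mu'$ on $\La$.

Furthermore, suppose that every block of $(\cP,\approx)$ is a clique, as in a tree. Then~\eqref{eq_shape} with $\ph{res}$ is necessary and sufficient for uniform bounds.
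\end{Prop}

The supremum defining $\Theta$ can often be evaluated directly.

\begin{Prop}\label{prop_eval}
Let $S$ be finite and $\nu>0$. Suppose that, for all $x\in S$,
\begin{equation}\label{eq_small}
 \sum_{\substack{A\subseteq\Is(x)\cap S\text{ compatible}\\ |A|\ge2}}(|A|-1)\,\nu^A<1 .
\end{equation}
Then exactly one $p\in\cR_S$ has $m_S(p)=\nu$, and $\Theta_S(\nu)=1/Z_S(p)$.
\end{Prop}

\subsection{SCUBs which are almost necessary}

We turn to question~\ref{que_range}. Even the weakest classic SCUB loses only a constant.

\begin{Thm}\label{thm_kp}
If $\sigma\in\cR_\cP$, then $\rho:=\sigma/e$ satisfies~\eqref{eq_shape} with $\ph{KP}$. The constant $e$ is best possible.
\end{Thm}

For $R\ge0$, put $n:=R+1$ and $L:=R+2$. Define
\[
 v_k:=\frac2L\sin^2\frac{\pi k}{L}\quad(1\le k\le n),\qquad
 v_{n+1}:=\theta:=\frac1{6L^9},\qquad
 \kappa_R:=\prod_{k=1}^n\Bigl(\frac{v_{k+1}}{v_k}\Bigr)^{v_k}.
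\]
Let $M_\xi(\mu):=\sup\{m^\xi_\La(\mu):\xi\in\La\Subset B_R(\xi)\}$ if $\mu$ is admissible on $B_R(\xi)$, and $M_\xi(\mu):=\infty$ otherwise. The \emph{ball SCUB}, of range $R+1$, is
\[
 \phi^{(R)}_\ga(\mu):=\kappa_R^{-1}\prod_{\xi\in\I(\ga)}\bigl(1+M_\xi(\mu)\bigr)^{\theta}.
\]

\begin{Thm}\label{thm_range}
Let $C_R:=(1-4L^{-3})\kappa_R$. Then $C_R=1-(2\pi^2+o(1))R^{-2}$ as $R\to\infty$, and the following hold.
\begin{enumerate}
\item[(a)] The map $\phi^{(R)}$ is a SCUB on every polymer system.
\item[(b)] For every polymer system and every $\sigma\in\cR_\cP$, the vector $\rho:=C_R\,\sigma$ satisfies~\eqref{eq_shape} with $\phi^{(R)}$.
\item[(c)] If a rule of range $R\ge1$ has properties (a) and (b) with a constant $C$ in place of $C_R$, then $C\le\cos^2\frac{\pi}{4R+4}$.
\end{enumerate}
\end{Thm}

A level of the hierarchy of~\cite{AZ2} is given by a family of subsets of $\cP$, called filters. Section~\ref{sec_walks} recalls the definition.

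\begin{Cor}\label{cor_az}
Let $\cP$ be locally finite, and let every ball of radius $q$ lie in some filter. Then the corresponding level of the hierarchy certifies $C_{2q}\,\sigma$ for every $\sigma\in\cR_\cP$.
\end{Cor}

The relative error of such a level is thus at most $(\pi^2/2+o(1))q^{-2}$. This gives the convergence conjectured in~\cite{AZ2} for lattices, and it holds on all locally finite graphs and for inhomogeneous fugacities.

With bounded degrees, the auxiliary vector can be dropped and the best constant found exactly. Fix $\Delta\ge2$ and put $d:=\Delta-1$. Let $\beta_R$ be the supremum of the homogeneous admissible fugacities on the complete $d$-ary tree of depth $R$. Put $\beta_\infty:=d^d/\Delta^\Delta$.

\begin{Thm}\label{thm_finite}
Let $\cP$ be connected and infinite, with $|\Is(\ga)|\le\Delta$ for all $\ga$. Suppose that, for all $\ga$ and $\eps\in\Is(\ga)$, the vector $\sigma$ is admissible on the ball of radius $R$ around $\ga$ in the graph $\cP\sm\eps$. Then
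\[
 \frac{\beta_\infty}{\beta_R}\,\sigma\in\cR_\cP .
\]
For every $\Delta$ and $R$, the factor is best possible.
\end{Thm}

For $R=0$ this is Shearer's bound~\cite{Sh}. For $\Delta=2$ the factor is $\cos^2\frac{\pi}{R+3}$.

\subsection{Numerical examples}

Consider a transitive graph with homogeneous $\mu$. Put $H:=\Is(\ga)$ and $t:=\mu/(1+\mu)\in[0,1[$. The rescaled SCUB reads $\rho\le t/\Xi_H(t)$ and the optimal one reads $\rho\le t/\Theta_H(t)$. The resulting radii, rounded down, are as follows.

\begin{center}
\begin{tabular}{lcccc}
 System & FP & returning & rescaled & optimal\\ \hline
 hexagonal lattice & 0.1290 & 0.1481 & 0.1481 & 0.1481\\
 its line graph & 0.1111 & 0.1134 & 0.1250 & 0.1250\\
 triangular lattice & 0.0757 & 0.0757 & 0.0819 & $\ge0.0886$\\
 $2\times2$ squares on $\mathbb{Z}^2$ & 0.0572 & 0.0560 & 0.0607 & $\ge0.0653$
\end{tabular}
\end{center}

The first two rows are the examples of~\cite{T}. There $H$ is a disjoint union of cliques, so $\Theta_H=\Xi_H$.

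On the triangular lattice, $H$ is a hexagon. The fugacity $p=2/11$ has $Z_H=259/1331$ and densities $t=118/259$. Condition~\eqref{eq_small} reads $t^2<1$, so the radius is at least $tZ_H=118/1331$. The value from Baxter's solution~\cite{B} is $0.0901\ldots$

The last row is the example of Jansen \& Kolesnikov~\cite{JK}, who obtain $0.0608$. Give the four corners of $H$ fugacity $a$ and the other four polymers fugacity $s(1-a)^2$. Then $Z_H=(1-a)^4(1-4s+2s^2)$. For $a=22/139$ and $s=2/13$, all densities equal $t=22/73$. Condition~\eqref{eq_small} reads $4t^2<1$, and $tZ_H=\frac{22}{169}(\frac{117}{139})^4>0.0653$.

The gain persists at high degree. Take hard rods: $\cP=\mathbb{Z}$, with $\ga\approx\xi$ iff $|\ga-\xi|\le k$. As $k\to\infty$, the FP and returning SCUBs give $k\rho\to1/(2+\sqrt2)=0.292\ldots$ Cover $H=\Is(0)$ by the cliques $K_j:=[j-k,j]\sm0$, for $0\le j\le k$. A connected subset of $H$ meets exactly one more of the $K_j$ than of the $K_j\cap K_{j+1}$. Hence
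\[
 -\log Z_H=\sum_jF_H(K_j)-\sum_jF_H(K_j\cap K_{j+1}).
\]
If $t^2k(k+1)<2$, then~\eqref{eq_taylor} and proposition~\ref{prop_eval} give
\[
 \Theta_H(t)=\frac{(1+kt)^{k+1}}{(1+(k-1)t)^k}.
\]
The choice $t=1.4/k$ yields $k\rho\to\frac7{12}e^{-7/12}=0.325\ldots$

\subsection{Informal explanation and discussion}

Inequality~\eqref{eq_sub} alone gives the FP SCUB; see~\cite{HV,Fi} for other proofs without tree expansions. Deleting $\ga$ first, as in~\eqref{eq_delete}, gives the rescaled SCUB. On triangle-free graphs this is the condition of~\cite{AZ1}. The remaining loss in~\eqref{eq_sub} comes from compatible polymers with a common neighbour in $\Is(\ga)$. The extremal principle accounts for it as far as a majorant can.

Admissibility on a ball controls the tree recursion only to a finite depth, and each step of the recursion shifts that depth by one. A slowly varying average over the depths is almost invariant under the shift. The error is a relative entropy, which is close to a Dirichlet energy. This explains the sine profile and the rate $R^{-2}$. The geometric averaging is the device behind log-convexity statements such as those in~\cite{SS}. The same square-root relation between slack and distance appears in the correlation decay of Harvey, Srivastava \& Vondr\'ak~\cite{HSV}, who assume global admissibility.

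Two limits of the results should be kept in mind. Theorem~\ref{thm_opt}(c) is optimality among majorants. The conditions of~\cite{JK} and~\cite{AZ2} are of another kind, and we do not claim that $\ph{opt}$ contains them. Theorem~\ref{thm_range} settles the order of the loss at range $R$, but it only places the constant between $\pi^2/16$ and $2\pi^2$.

\section{The extremal principle}\label{sec_extremal}

In this section, $\La$ is finite and fixed, and we often omit it from the notation.

\begin{Thm}\label{thm_extremal}
Let $S\subseteq\La$ and $\rho\in\cR_\La$, with $m^u_\La(\rho)\le\nu_u$ for all $u\in S$. Then
\[
 Z_{\La\sm S}(\rho)/Z_\La(\rho)\le\Theta_S(\nu).
\]
\end{Thm}

\subsection{A positive decomposition}

The next lemma is an algebraic form of cutting a heap of pieces~\cite{V} at a maximal piece in $T$. Its proof uses the Kirkwood--Salsburg recursion of Gruber \& Kunz~\cite{GK}. For $B\subseteq\La$, put $Q_B:=Z_B/Z_\La$.

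\begin{Lem}\label{lem_decomp}
Let $T,B\subseteq\La$. There are power series $a_{B,u}$ with non-negative coefficients, convergent on $\cR_\La$, such that
\[
 Q_B=Q_B|_{\rho_T=0}+\sum_{u\in T}a_{B,u}\,m^u .
\]
\end{Lem}

\begin{proof}
For each $B\ne\La$, fix $x=x(B)\in\La\sm B$. The fundamental identity gives $Q_B=Q_{B\cup x}+\rho_xQ_{B\sm\I(x)}$. The last term equals $h_Bm^x$, where
\[
 h_B:=Z_{B\sm\I(x)}/Z_{\La\sm\I(x)}=\exp F_{\La\sm\I(x)}(\La\sm B)
\]
has non-negative coefficients. With indeterminates $(y_u)_{u\in T}$, consider the system
\[
 X_\La=1,\qquad
 X_B=X_{B\cup x}+\begin{cases}h_B\,y_x&\text{if }x\in T,\\ \rho_xX_{B\sm\I(x)}&\text{if }x\notin T.\end{cases}
\]
Induct on the degree in $\rho$ and, within each degree, on $|\La\sm B|$. This shows that the system has a unique formal solution, also after substituting power series for the $y_u$. It further shows that $X_B=g_B+\sum_ua_{B,u}y_u$, where all coefficients are non-negative and $g_B$ does not involve $\rho_T$.

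For $y_u=m^u$, the solution is $(Q_B)$. Setting $\rho_T=0$ identifies $g_B$. Finally, $\rho_ua_{B,u}$ is dominated coefficientwise by $Q_B=\exp F(\La\sm B)$. This converges on the relatively open set $\cR_\La$, and so does $a_{B,u}$.
\end{proof}

\subsection{Multipliers}\label{sec_mult}

Fix the fugacities outside $S$. Suppose that $\rho$ maximises $F(S)$ over the fugacities on $S$, subject to admissibility and to $m^u\le\nu_u$ on $S$. Let $T:=\{u\in S:\rho_u>0\}$.

The matrix $(\rho_{u'}\partial_{u'}m^u)_{u,u'\in T}$ has entries $\sum_nc_nn_un_{u'}\rho^n$. It is symmetric, and it is positive definite because of the unit vectors $n$. Hence $(m^u)_{u\in T}$ may replace $(\rho_u)_{u\in T}$ as local coordinates. Let $\lambda_u$ be the derivative of $F(S)$ with respect to the coordinate $m^u$. By maximality, $\lambda_u\ge0$, and $\lambda_u=0$ if $m^u<\nu_u$.

Freeze these numbers and put $D:=\sum_{u\in T}\lambda_u\rho_u\partial_u$. We have $\rho_u\partial_uF(S)=m^u$ for $u\in S$. The chain rule and the symmetry of the matrix give, at the maximiser,
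\begin{equation}\label{eq_Dm}
 Dm^u=m^u\qquad(u\in T).
\end{equation}
Write $\Psi_x:=e^{F(\I(x))}=Q_{\La\sm\I(x)}$. For $x\notin T$ and $u\in T$, we have $\partial_xm^u=\rho_u\partial_u\Psi_x$. So the derivative of $F(S)$ with respect to $\rho_x$, at fixed $(m^u)_{u\in T}$, is
\begin{equation}\label{eq_constrained}
 \partial_xF(S)-D\Psi_x=
 \begin{cases}
 \Psi_x-D\Psi_x&\text{if }x\in S\sm T,\\
 \Psi_x-\Psi_x|_{\rho_T=0}-D\Psi_x&\text{if }x\in\La\sm S.
 \end{cases}
\end{equation}
Apply $D$ to lemma~\ref{lem_decomp} with $B=\La\sm\I(x)$. As $Da_{B,u}\ge0$, equation~\eqref{eq_Dm} yields
\begin{equation}\label{eq_dom}
 D\Psi_x\ge\sum_{u\in T}a_{B,u}m^u=\Psi_x-\Psi_x|_{\rho_T=0}.
\end{equation}

\subsection{Removing the outside and evaluating the supremum}

\begin{proof}[Proof of theorem~\ref{thm_extremal}]
To $p\in[0,\infty[^S$ and $t\in[0,1]$, associate the fugacity equal to $p$ on $S$ and to $t\rho$ on $\La\sm S$. Let $K$ be the set of $(p,t)$ for which this fugacity is admissible and has densities at most $\nu$ on $S$. On $K$ we have $p\le\nu$ and, by~\eqref{eq_sub}, $Z_\La\ge Z_{\La\sm S}(\rho)/\Xi_S(\nu)$. The closure property shows that $K$ is compact.

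Fix $\delta>0$ and let $(p,t)$ maximise $F(S)-\delta t$ on $K$. Section~\ref{sec_mult} applies at this point. Suppose that $t>0$. Lower $t$ while keeping $(m^u)_{u\in T}$ fixed and $p=0$ on $S\sm T$. This curve initially stays in $K$. By~\eqref{eq_constrained} and~\eqref{eq_dom}, the $t$-derivative of $F(S)-\delta t$ at its starting point is at most $-\delta$. So the objective increases, which contradicts maximality.

Hence $t=0$, where $e^{F(S)}=1/Z_S(p)\le\Theta_S(\nu)$. As $(\rho_S,1)\in K$, the value of $F(S)$ at $\rho$ is at most $\delta+\log\Theta_S(\nu)$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop_eval}]
Take $\La=S$. By compactness, as above, some $p$ attains $\Theta_S(\nu)$. Suppose that $m^x<\nu_x$ for some $x$. If $x\in T$, then $\lambda_x=0$ and~\eqref{eq_Dm} gives $D\Psi_x=\Psi_x$. If $x\notin T$, then $p_x$ may be raised, and~\eqref{eq_constrained} gives $D\Psi_x\ge\Psi_x$.

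The set function $DF(\cdot)$ is subadditive, for the same reason as $F(\cdot)$. So, for compatible $A\subseteq T$,
\[
 D\log m(A)\le\sum_{u\in A}D\log m^u=|A|.
\]
Equations~\eqref{eq_taylor}, \eqref{eq_sub} and~\eqref{eq_small} now give
\[
 D\Psi_x-\Psi_x\le\sum_{A\subseteq\I(x)\cap T\text{ compatible}}(|A|-1)\,m(A)<0,
\]
since the empty set contributes $-1$. This is a contradiction, so $m_S(p)=\nu$.

The densities form the gradient of $-\log Z_S$ in the variables $\log p$. This function is strictly convex on a convex domain, which proves uniqueness.
\end{proof}

\section{Self-bounding walks}\label{sec_walks}

This section recalls the tree recursion of~\cite[section 6]{SS} and~\cite{W}, in the language of~\cite{AZ2}. Assume that $\cP$ is locally finite and fix a total order on it.

A \emph{walk} is a sequence $w=(\ga_0,\dots,\ga_l)$ with $\ga_{i+1}\in\Is(\ga_i)$. Put $\ter(w):=\ga_l$. The step from $\ga_i$ \emph{forbids} $\ga_i$ and all $\xi\in\Is(\ga_i)$ with $\xi>\ga_{i+1}$. The walk is \emph{self-bounding} if it never visits a polymer forbidden by an earlier step. Let $\cW_n$ be the set of walks whose contiguous subwalks of at most $n$ polymers are all self-bounding. It contains every self-bounding walk.

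Given a set $\cW$ of walks, let $\Ext(w)$ be the set of one-step extensions of $w$ in $\cW$. A \emph{certificate} for $\rho$ on $\cW$ is a map $x:\cW\to[0,1[$ with
\begin{equation}\label{eq_cert}
 \rho_{\ter(w)}\le x(w)\prod_{w'\in\Ext(w)}(1-x(w'))\qquad(w\in\cW).
\end{equation}
Certificates restrict to subsets of $\cW$. A level of the hierarchy of~\cite{AZ2} asks for a certificate on the set of walks for which every contiguous subwalk lying within a filter is self-bounding.

For a fugacity $\mu$, define the \emph{truncated recursion} on $\cW$ by $a_0:=0$ and
\begin{equation}\label{eq_trunc}
 \mu_{\ter(w)}=a_k(w)\prod_{w'\in\Ext(w)}(1-a_{k-1}(w')).
\end{equation}

\begin{Lem}\label{lem_walks}
Let $\ga\in\La\Subset\cP$, and let $\mathcal{B}$ be the set of self-bounding walks in $\La$ starting at $\ga$.
\begin{enumerate}
\item[(a)] Each $\rho\in\cR_\La$ has a certificate $a$ on $\mathcal{B}$ with equality in~\eqref{eq_cert} and $a(\ga)=r^\ga_\La(\rho)$.
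\item[(b)] If $\rho$ is admissible on $\La\sm\ga$ and has a certificate $x$ on $\mathcal{B}$, then $\rho\in\cR_\La$ and $r^\ga_\La(\rho)\le x(\ga)$.
\item[(c)] Let $\mu\in\cR_\La$ and let $w\in\cW$ end at $\ga$. Suppose that each continuation of $w$ in $\cW$ by fewer than $k$ steps, read from the end of $w$ onwards, lies in $\mathcal{B}$. Then $a_k(w)$ is well defined and $0\le a_k(w)\le r^\ga_\La(\mu)<1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Let $\La_w$ be $\La$ without the polymers forbidden by $w$. Put $a(w):=r^{\ter(w)}_{\La_w}(\rho)$. Telescope the right side of~\eqref{eq_r}, removing the neighbours of $\ter(w)$ in decreasing order. This gives equality in~\eqref{eq_cert}.

(b) Let $t\in[0,1]$ with $t\rho\in\cR_\La$. Induction from the leaves of $\mathcal{B}$ shows that the certificate of (a) for $t\rho$ is at most $x$. Thus $Z_\La(t\rho)\ge(1-x(\ga))Z_{\La\sm\ga}(\rho)>0$. By the closure property, the set of such $t$ is closed. It is also open and non-empty, so it contains $1$.

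(c) The recursion for $a_k(w)$ runs over a subtree of $\mathcal{B}$. By induction from its leaves, its values are at most those of the certificate of (a) for $\mu$.
\end{proof}

\section{Proof of the SCUBs}\label{sec_proof}

\subsection{The optimal SCUB}

\begin{proof}[Proof of theorem~\ref{thm_opt}]
(b) Let $m_\La(\rho)\le\mu$, with equality at $\ga$. Put $S:=\Is(\ga)\cap\La$. By~\eqref{eq_delete}, the densities of the volume $\La\sm\ga$ are at most $\mu/(1+\mu_\ga)$ on $S$. Apply theorem~\ref{thm_extremal} in this volume. The first identity of~\eqref{eq_delete} then gives $e^{F_\La(\I(\ga))}\le\ph{opt}_\ga(\mu)$.

(c) Let $T\Subset\Is(\ga)$ and $p\in\cR_T$, with $m_T(p)\le\mu/(1+\mu_\ga)$. On $\La:=T\cup\ga$, take $\rho:=p$ on $T$ and $\rho_\ga:=Z_T(p)\mu_\ga/(1+\mu_\ga)$. For $T'\subseteq T$ we have $Z_{T'\cup\ga}=Z_{T'}-\rho_\ga>0$, so $\rho\in\cR_\La$. Moreover $Z_\La=Z_T(p)/(1+\mu_\ga)$. Hence $m^\ga_\La=\mu_\ga$, and $m_\La\le\mu$ by~\eqref{eq_delete}. Every majorant therefore satisfies $\phi_\ga(\mu)\ge1/Z_\La=(1+\mu_\ga)/Z_T(p)$. Take the supremum over $T$ and $p$.

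(a) Fix $\La$ and discard the polymers with $\rho_\ga=0$. As $\phi\ge1$ by (c), we have $\mu>0$ on $\La$. Consider the $t\in[0,1]$ with $t\rho\in\cR_\La$ and $m_\La(t\rho)\le\mu$. For these, $Z_\La(t\rho)\ge1/\Xi_\La(\mu)$ by~\eqref{eq_sub}. So they form a closed interval $[0,t_*]$.

If $t_*<1$, then $m^\ga_\La(t_*\rho)=\mu_\ga$ for some $\ga$, since $\cR_\La$ is relatively open. The majorant property gives
\[
 \mu_\ga\le t_*\rho_\ga\phi_\ga(\mu)\le t_*\mu_\ga<\mu_\ga ,
\]
a contradiction. Hence $t_*=1$.
\end{proof}

\subsection{The rescaled SCUB}

\begin{proof}[Proof of proposition~\ref{prop_compare}]
(i) Let $\mu'$ vanish outside $\La$ and solve
\[
 \mu'_\ga=\mu_\ga\Bigl(1+\min_{\eps\in\Is(\ga)}\mu'_\eps\Bigr)\qquad(\ga\in\La).
\]
A solution exists: the iteration started at $0$ is monotone, and it is bounded by induction on the distance to $\cP\sm\La$. Fix $\ga\in\La$ and a minimiser $\eps$. The vector $\nu:=\mu'/(1+\mu'_\ga)$ is at most $\mu$ on $\Is(\ga)$. Therefore
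\begin{align*}
 \ph{res}_\ga(\mu')&\le(1+\mu'_\ga)(1+\nu_\eps)\,\Xi_{\Is(\ga)\sm\eps}(\mu)\\
 &=(1+\mu'_\eps)(1+\mu_\ga)\,\Xi_{\Is(\ga)\sm\eps}(\mu)\le(1+\mu'_\eps)\,\ph{ret}_\ga(\mu).
\end{align*}
Multiplying by $\rho_\ga$ gives at most $(1+\mu'_\eps)\mu_\ga=\mu'_\ga$.

(ii) Take $\mu':=y/(1-y)$ and use $\Xi_S(\nu)\le\prod_{\xi\in S}(1+\nu_\xi)$.

(iii) Write $N_j:=1+\sum_{\xi\in K_j}\mu'_\xi$ and solve $\mu'_\ga=\min_{j:\ga\in K_j}x_{\ga,j}N_j$ by monotone iteration from $0$. The iterates are bounded because $\sum_\ga x_{\ga,j}<1$. Fix $\ga$ and a minimiser $j$. A compatible set meets each clique at most once, so
\[
 \ph{res}_\ga(\mu')\le N_j\prod_{i\ne j:\ \ga\in K_i}\frac{N_i}{1+\mu'_\ga}.
\]
Also $(1+\mu'_\ga)/N_i\ge1-\sum_{\xi\in K_i\sm\ga}x_{\xi,i}$. Hence $\rho_\ga\ph{res}_\ga(\mu')\le x_{\ga,j}N_j=\mu'_\ga$.

Finally, suppose that all blocks are cliques and that $\rho$ has uniform bounds. Each component of $\La\sm\ga$ meets $\Is(\ga)$ in a clique. By~\eqref{eq_taylor}, the second inequality of~\eqref{eq_sub} is then an equality for the volume $\La\sm\ga$ and the set $\Is(\ga)$. With~\eqref{eq_delete}, this gives $m_\La=\rho\,\ph{res}(m_\La)$ on $\La$, where $m_\La$ is extended by zero. By Fatou's lemma, $\mu:=\lim_{\La\nearrow\cP}m_\La$ satisfies~\eqref{eq_shape}.
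\end{proof}

\subsection{The converse of the Koteck\'y--Preiss SCUB}

\begin{proof}[Proof of theorem~\ref{thm_kp}]
For $\ga\in\La\Subset\cP$, put
\[
 U^\La_\ga:=\int_0^1\frac{1-t}{t}\,m^\ga_\La(t\sigma)\,dt .
\]
By~\eqref{eq_r}, $r^\ga_\La(t\sigma)\le t\,r^\ga_\La(\sigma)\le t$. So $m^\ga_\La(t\sigma)\le t/(1-t)$ and $U^\La_\ga\le1$.

Let $h(t)$ be $F_\La(\I(\ga))$ at fugacity $t\sigma$. Comparing the series term by term gives $\sum_{\xi\in\I(\ga)\cap\La}m^\xi_\La(t\sigma)\le t\,h'(t)$. As $h(0)=0$,
\[
 \sum_{\xi\in\I(\ga)\cap\La}U^\La_\xi\le\int_0^1(1-t)h'(t)\,dt=\int_0^1h(t)\,dt .
\]
Jensen's inequality and $\int_0^1\log(1-t)\,dt=-1$ give
\[
 U^\La_\ga=\sigma_\ga\int_0^1(1-t)e^{h(t)}\,dt\ge\frac{\sigma_\ga}{e}\exp\int_0^1h(t)\,dt .
\]
The increasing limit $U:=\lim_{\La\nearrow\cP}U^\La$ thus satisfies
\begin{equation}\label{eq_U}
 \frac{\sigma_\ga}{e}\,e^{s_\ga}\le U_\ga\le1,\qquad\text{where }s_\ga:=\sum_{\xi\in\I(\ga)}U_\xi .
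\end{equation}
This is the claim. For a single polymer, $\cR_\cP=[0,1[$, while $\rho e^\mu\le\mu$ forces $\rho\le1/e$.
\end{proof}

\subsection{The ball SCUB}

We prove theorem~\ref{thm_range}. Note that $v_1+\dots+v_n=1$ and $\theta\le8L^{-3}\le v_1$.

\begin{proof}[Proof of the asymptotics]
The symmetry $v_k=v_{L-k}$, for $1\le k\le n$, gives
\[
 -\log\kappa_R=v_n\log\frac{v_n}{\theta}+\frac12\sum_{k=1}^{n-1}(v_k-v_{k+1})\log\frac{v_k}{v_{k+1}} .
\]
The first term is $O(L^{-3}\log L)$. The ratios in the sum lie in $[1/4,4]$ and equal $1+O(1/j)$, with $j:=\min(k,n-k)$. So the $k$-th summand is
\[
 4(\sqrt{v_k}-\sqrt{v_{k+1}})^2\bigl(1+O(1/j)\bigr)=8\pi^2L^{-3}\bigl(\cos^2(\pi k/L)+O(1/j)\bigr).
\]
Summing, $-\log\kappa_R=2\pi^2L^{-2}+O(L^{-3}\log L)$.
\end{proof}

\begin{proof}[Proof of (a)]
Let $\rho\,\phi^{(R)}(\mu)\le\mu$. Assume first that $\cP$ is locally finite and that all $M_\ga(\mu)$ are finite. Put $y_\ga:=r^\ga_{B_R(\ga)}(\mu)$, so that $1-y_\ga=1/(1+M_\ga(\mu))$.

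Run the truncated recursion on $\cW_n$. By lemma~\ref{lem_walks}(c), $a_k(w)\le y_{\ter(w)}$ for $k\le n$. Define
\[
 x(w):=1-\prod_{k=1}^n(1-a_k(w))^{v_{k+1}} .
\]
The exponents sum to at most $1$, so $x(w)\le y_{\ter(w)}$. Two applications of the weighted AM--GM inequality give
\[
 x(w)\ge\sum_{k=1}^nv_{k+1}a_k(w)\ge\kappa_R\prod_{k=1}^na_k(w)^{v_k}.
\]
Let $\ga:=\ter(w)$ and let $w'$ range over $\Ext(w)$. By $a_0=0$ and~\eqref{eq_trunc},
\begin{align*}
 x(w)\prod_{w'}(1-x(w'))
 &\ge\kappa_R\prod_{k=1}^n\Bigl(a_k(w)\prod_{w'}(1-a_{k-1}(w'))\Bigr)^{v_k}\prod_{w'}(1-a_n(w'))^\theta\\
 &\ge\kappa_R\,\mu_\ga\prod_{\xi\in\I(\ga)}(1-y_\xi)^\theta\ \ge\ \rho_\ga .
\end{align*}
So $x$ is a certificate for $\rho$ on $\cW_n$. Lemma~\ref{lem_walks}(b) and induction on $|\La|$ give $\rho\in\cR_\cP$ and $m_\La(\rho)\le M(\mu)$.

In general, apply this to each finite subsystem on which $\rho>0$. Passing to a subsystem does not increase $M$, and $M_\ga(\mu)<\infty$ whenever $\rho_\ga>0$.
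\end{proof}

\begin{proof}[Proof of (b)]
Put $\delta:=L^{-3}$, so that $\theta=\delta^3/6$. Take $U$ and $s$ from~\eqref{eq_U}, and set
\[
 \tau:=(1-\delta)\sigma,\qquad \mu_\ga:=(1-4\delta)\,\sigma_\ga\,e^{\delta s_\ga/2}.
\]
The vector $\mu$ is finite by~\eqref{eq_U}. Restricting the integral defining $U^\La$ to $[1-\delta,1]$ shows that
\begin{equation}\label{eq_mtau}
 m^\ga_\La(\tau)\le2\delta^{-2}U_\ga .
\end{equation}

Fix $\xi\in\La\Subset\cP$ and work in the finite system $\La$. Let $a$ be the certificate of lemma~\ref{lem_walks}(a) for $\tau$, on the walks starting at $\xi$. With $\ga:=\ter(w)$, define
\[
 x(w):=1-(1-a(w))^{1-\delta}(1-U_\ga/3)^\delta .
\]
As before, AM--GM gives $x(w)\ge a(w)^{1-\delta}(U_\ga/3)^\delta$. Use~\eqref{eq_U} and the bound $1-u/3\ge e^{-u/2}$ on $[0,1]$ to obtain
\[
 x(w)\prod_{w'}(1-x(w'))\ge\tau_\ga^{1-\delta}\Bigl(\frac{U_\ga}{3}\Bigr)^{\delta}e^{-\delta s_\ga/2}
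 \ge(1-\delta)(3e)^{-\delta}\sigma_\ga e^{\delta s_\ga/2}\ge\mu_\ga .
\]
So $x$ is a certificate for $\mu$. Lemma~\ref{lem_walks}(b) and induction on $|\La|$ give $\mu\in\cR_\cP$. Together with~\eqref{eq_mtau}, they also give
\[
 \log(1+m^\xi_\La(\mu))\le-\log(1-x(\xi))\le m^\xi_\La(\tau)+\delta U_\xi/2\le3\delta^{-2}U_\xi .
\]
Hence $\theta\log(1+M_\xi(\mu))\le\delta U_\xi/2$ and $\phi^{(R)}_\ga(\mu)\le\kappa_R^{-1}e^{\delta s_\ga/2}$. This shows that $C_R\,\sigma\,\phi^{(R)}(\mu)\le\mu$.
\end{proof}

\begin{proof}[Proof of (c)]
Consider the cycle of length $N:=2R+2$ with homogeneous fugacity $\sigma$. Its partition function is $Z=\zeta_+^N+\zeta_-^N$, where $\zeta_\pm$ are the roots of $\zeta^2-\zeta+\sigma$. This is positive for $\sigma\le1/4$. For $\sigma=1/(4\cos^2\alpha)$ it equals $2\sigma^{N/2}\cos(N\alpha)$. So every $\sigma<1/(4\cos^2\frac{\pi}{2N})$ is admissible.

By assumption, $C\sigma$ satisfies~\eqref{eq_shape} on the cycle with some $\mu$. The balls of radius $R$ in the cycle and in the path $\mathbb{Z}$ are isomorphic. Hence the periodic extension of $\mu$ verifies~\eqref{eq_shape} on $\mathbb{Z}$. Homogeneous admissible fugacities on $\mathbb{Z}$ are at most $1/4$ by~\cite{Sh}. Thus $C\sigma\le1/4$, and the claim follows.
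\end{proof}

\begin{proof}[Proof of corollary~\ref{cor_az}]
Take $R=2q$. The vector $\mu$ constructed in (b) has finite $M(\mu)$. The proof of (a) then gives a certificate for $C_{2q}\sigma$ on $\cW_{2q+1}$. A walk of at most $2q+1$ polymers lies in the ball of radius $q$ around a middle polymer, hence in a filter. So the walks of the given level form a subset of $\cW_{2q+1}$, and the certificate restricts to them.
\end{proof}

\subsection{The finite-size criterion}

\begin{proof}[Proof of theorem~\ref{thm_finite}]
Let $n:=R+1$. Define $b_0:=0$ and $b_k:=\beta_R/(1-b_{k-1})^d$. These are the ratios $r$ at the roots of the $d$-ary trees with $k$ levels. By the definition of $\beta_R$, we have $0<b_1<\dots<b_n=1$. Choose positive weights $u_1,\dots,u_n$ with sum $1$ and
\[
 \frac{u_k}{b_k}=\frac{d\,u_{k+1}}{1-b_k}\qquad(1\le k<n).
\]
For $a\in[0,1[^n$, with $a_0:=0$, put
\[
 X(a):=\frac1\Delta\Bigl(u_n+\sum_{k<n}u_k\frac{a_k}{b_k}\Bigr).
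 \qquad\text{Then}\qquad
 1-X(a)=\frac d\Delta\sum_{k=1}^nu_k\frac{1-a_{k-1}}{1-b_{k-1}} .
\]
Indeed, both sides of the second identity are affine in $a$, have the same linear part and agree at $a=b$. So $0<X(a)<1$. By AM--GM and $a_n\le b_n$,
\begin{equation}\label{eq_X}
 X(a)\ge\frac1\Delta\prod_{k=1}^n\Bigl(\frac{a_k}{b_k}\Bigr)^{u_k},\qquad
 1-X(a)\ge c\prod_{k=1}^n(1-a_{k-1})^{u_k},
\end{equation}
where $c:=\frac d\Delta\prod_k(1-b_{k-1})^{-u_k}$. Taking $a=0$ shows that $c\le1$.

We prove that $\rho:=(\beta_\infty/\beta_R)\sigma$ is admissible on each $\La\Subset\cP$, by induction on $|\La|$. As in~\cite{T}, choose $\ga\in\La$ with a neighbour outside $\La$. Let $\mathcal{B}$ be the set of self-bounding walks in $\La$ starting at $\ga$.

For each $w\in\mathcal{B}$, all continuations avoid some $\eps\in\Is(\ter(w))$. This is the previous polymer of $w$, or the outside neighbour if $w=(\ga)$. Hence $|\Ext(w)|\le d$. By the hypothesis and lemma~\ref{lem_walks}(c), the truncated recursion for $\sigma$ on $\mathcal{B}$ has $a_k(w)<1$ for $k\le n$.

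Put $x(w):=X(a_1(w),\dots,a_n(w))$. Equations~\eqref{eq_X} and~\eqref{eq_trunc} give
\[
 x(w)\prod_{w'}(1-x(w'))\ge\frac{c^d\,\sigma_{\ter(w)}}{\Delta\prod_kb_k^{u_k}}
 =\frac{\beta_\infty\,\sigma_{\ter(w)}}{\prod_k\bigl(b_k(1-b_{k-1})^d\bigr)^{u_k}}=\rho_{\ter(w)} .
\]
Lemma~\ref{lem_walks}(b) completes the induction.

On the $\Delta$-regular tree, every homogeneous $\sigma<\beta_R$ satisfies the hypothesis. No homogeneous fugacity above $\beta_\infty$ is admissible there~\cite{Sh}. So the factor cannot be increased.
\end{proof}

\end{document}
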